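# Sharp bounds and a polynomial-time algorithm for the cohomology of symmetric semi-algebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbb R^k$ be defined by a closed formula in $s$ symmetric polynomials of degree at most $d$. Basu and Riener bounded the sum of the Betti numbers of $S/\mathfrak S_k$ by $d^{O(d)}s^dk^{\lfloor d/2\rfloor-1}$. We improve this to $O_d(s^d+s^{d-1}k^{\lfloor d/2\rfloor-1})$, with explicit constants. For varieties we determine the largest possible multiplicity of every Specht module in the cohomology, up to a factor $2^{O(d)}$. We also compute all Betti numbers of $S$, and all these multiplicities, with complexity $(skd)^{2^{O(d)}}$. This proves a conjecture of Basu and Riener.

## 1. Introduction

Throughout, $k,d\ge2$, the group $G=\mathfrak S_k$ permutes the coordinates of $\mathbb R^k$, and
$$m=\lfloor d/2\rfloor,\qquad m'=d-1-m .$$
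Let $\mathcal P$ be a set of $s$ symmetric polynomials of degree at most $d$. A *$\mathcal P$-set* is defined by an arbitrary Boolean formula in their signs. It is *$\mathcal P$-closed* if it is built from the sets $\{P\ge0\}$ and $\{P\le 0\}$ by unions and intersections. A *$d$-variety* is the common zero set of any number of symmetric polynomials of degree at most $d$.

We write $b(X)$ for the sum of the Betti numbers of $X$ over an arbitrary fixed field. Over $\mathbb Q$, the number $b(S/G)$ is the sum of the equivariant Betti numbers of $S$. For $\lambda\vdash k$, let $\mu_{i,\lambda}(S)$ be the multiplicity of the Specht module $\mathbb S^\lambda$ in $H^i(S;\mathbb Q)$, and put $\mu_\lambda=\sum_i\mu_{i,\lambda}$.

### Previous results

To our knowledge, the best previous results are the following, all due to Basu and Riener.

* **Orbit spaces.** Improving [BR17], they proved in [BR18, Theorem 6] that for $\mathcal P$-closed $S$ and $d\ll s,k$,
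$$b(S/G)\le d^{O(d)}s^dk^{m-1}.\tag{1}$$
Neither exponent can be lowered on its own. For varieties, their bound independent of $s$ is $d^{O(d)}k^{d-1}$. The $d$-variety $\{1,\dots,m\}^k$ has $\binom{k+m-1}{m-1}$ orbits.
* **Multiplicities.** In [BR20] they proved that $\mu_\lambda(S)$ is polynomially bounded for fixed $d$, and that it vanishes unless the Durfee square of $\lambda$ has side less than $2d$. Restrictions depending on the cohomological degree are in [BR22].
* **Algorithms.** The Betti numbers of $S/G$ can be computed with complexity $(skd)^{2^{O(d)}}$ [BR18, Theorem 10]. The first $\ell$ Betti numbers of $S$ can be computed with complexity $(skd)^{2^{O(d+\ell)}}$ [BR22, Theorem 1]. A polynomial algorithm for all Betti numbers, for fixed $d$, is conjectured in [BR20]. The same question, including the multiplicities, is posed in [BR18, §3].

### New results

**Theorem 1.**

(a) Every $\mathcal P$-closed set $S$ satisfies
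$$b(S/G)\le e^d\binom{8s+d+1}{d}+(2e)^d\binom{8s+d}{d-1}\binom{k+m-1}{m-1}.$$

(b) Every $d$-variety $V$ satisfies
$$b(V/G)\le\binom{d+2}{2}(4e)^d\binom{k+m-1}{m-1}.$$

(c) For $s,k\ge d$ there are $\mathcal P$-closed sets with $b(S/G)=\Omega_d\big(s^d+s^{d-m+1}k^{m-1}\big)$.

For fixed $d$, part (a) improves (1) by a factor of order $\min(s,k^{m-1})$. So the product $s^dk^{m-1}$ is not the true order for any $d\ge4$. By (c), the order in (a) is optimal for all $s,k\ge d$ when $d\le5$. For larger $d$ it is optimal when $s$ is bounded or $s\ge k^{m-1}$. We do not determine the exact order in the intermediate range for $d\ge6$.

Part (b) does not involve the number of equations. It is optimal up to $2^{O(d)}$, uniformly in $k$ and $d$. In particular, the coefficient of $k^{m-1}$ drops from $d^{O(d)}$ to $2^{O(d)}/(m-1)!$.

For $\alpha\in\mathbb Z_{\ge0}^{a}$ and $\beta\in\mathbb Z_{\ge0}^{a'}$ with $|\alpha|+|\beta|=k$, let
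$$M^{\alpha|\beta}=\operatorname{Ind}_{\mathfrak S_\alpha\times\mathfrak S_\beta}^{G}(\mathbf 1\boxtimes\operatorname{sgn}).$$
Define
$$K_{a,a'}(\lambda)=\sum_{\alpha,\beta}\,[M^{\alpha|\beta}:\mathbb S^\lambda],\qquad \Theta_d(\lambda)=\max\big(K_{m,m'}(\lambda),\,K_{m',m}(\lambda)\big).$$
The number $K_{a,a'}(\lambda)$ counts the hook tableaux of Berele and Regev [BeR].

**Theorem 2.** For every $\lambda\vdash k$,
$$\frac{\Theta_d(\lambda)}{d^2}\ \le\ \max_{V\text{ a }d\text{-variety}}\mu_\lambda(V)\ \le\ \binom{d+2}{2}(4e)^d\,\Theta_d(\lambda).$$
The lower bound needs only one equation. Every $\mathcal P$-closed set satisfies
$$\mu_\lambda(S)\le(2e)^d\binom{8s+d+1}{d}\Theta_d(\lambda).$$
Consequently:

* $\mathbb S^\lambda$ occurs for some such $S$ if and only if $\lambda_{m+1}\le m'$ or $\lambda_{m'+1}\le m$. In particular, the Durfee square has side at most $\lfloor d/2\rfloor$.
* For fixed $s$ and $d$, the largest possible multiplicity has order exactly $k^{\lfloor (d-2)^2/4\rfloor}$.

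**Theorem 3.** There is an algorithm that, given any $\mathcal P$-set $S$, computes all rational Betti numbers of $S$ and all nonzero $\mu_{i,\lambda}(S)$ with complexity $(skd)^{2^{O(d)}}$.

As in [BR18], complexity counts arithmetic operations and comparisons in the ordered ring generated by the coefficients. The same bound holds for the number of evaluations of the Boolean formula.

We work over $\mathbb R$, and the theorems transfer to every real closed field. Indeed, fix $s,k,d$ and the formula. Hardt triviality splits the coefficient space into finitely many pieces, defined over the real algebraic numbers, on which all Betti numbers and multiplicities considered below are constant. This persists under extension of the field.

## 2. Preliminaries

Let $p_j=\sum_i x_i^j$ and $p=(p_1,\dots,p_d)$. We use this notation for vectors of any length. The map $p$ is proper. Every symmetric polynomial of degree at most $d$ equals $Q\circ p$, where $Q\in\mathbb R[y_1,\dots,y_d]$ has *weighted degree* at most $d$ and $y_j$ has weight $j$.

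Let $W=\{x_1\le\dots\le x_k\}$. Its *gaps* are $g_i=x_{i+1}-x_i$ and its *walls* are $W\cap\{g_i=0\}$. For symmetric $X$ we have $X/G\cong X\cap W$.

A homotopy of $X\cap W$ that keeps each point in every wall containing it extends equivariantly to $X$. Hardt triviality and the triangulation of functions [BPR, Co], applied compatibly with the walls, therefore give the following facts for symmetric semi-algebraic $X$.

* **(D1)** If $X$ is closed and $R$ is large, then $X$ equivariantly deformation retracts onto $X\cap\{p_2\le R\}$.
* **(D2)** Let $X$ be compact, and let $\rho:X\to[0,\infty)$ be continuous, invariant and semi-algebraic. For small $\varepsilon>0$, both $\{\rho<\varepsilon\}$ and $\{\rho\le\varepsilon\}$ are equivariantly homotopy equivalent to $\{\rho=0\}$. Likewise $\{\rho\ge\varepsilon\}$ is equivalent to $\{\rho\ge2\varepsilon\}$.

Let $\operatorname{var}(w)$ be the number of sign changes of a vector $w$, ignoring zeros. The next lemma is classical in the theory of moments.

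**Lemma 4.** If $z\ne z'$ are nondecreasing vectors in $\mathbb R^n$ with $p_j(z)=p_j(z')$ for $1\le j\le r$, then $\operatorname{var}(z-z')\ge r$.

*Proof.* We have $\sum_i\int_{z'_i}^{z_i}q=0$ for every polynomial $q$ of degree less than $r$. Suppose $i<j$ and the differences $z_i-z_i'$ and $z_j-z_j'$ have opposite signs. By monotonicity, the open interval between $z_i$ and $z_i'$ lies to the left of the one between $z_j$ and $z_j'$. Hence some polynomial $q$ of degree $\operatorname{var}(z-z')$ has the sign of $z_i-z_i'$ on the $i$-th interval, for all $i$. For this $q$ the sum is positive, so $\deg q\ge r$. ∎

**Lemma 5.** The number $K_{a,a'}(\lambda)$ is nondecreasing in $a$ and $a'$. It is nonzero exactly when $\lambda_{a+1}\le a'$. At most $aa'+1$ values of $|\beta|$ contribute to it. For fixed $(a,a')\neq(0,0)$, its maximum over $\lambda\vdash k$ has order $k^{\binom a2+\binom{a'}2}$.

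*Proof.* By Pieri's rule, $K_{a,a'}(\lambda)$ counts the ways of building $\lambda$ from $a$ horizontal strips followed by $a'$ vertical strips, where strips may be empty. This gives the first two claims.

The shape $\zeta$ reached after the horizontal strips has at most $a$ rows and satisfies $\lambda_i-a'\le\zeta_i\le\lambda_i$. This gives the third claim, and shows that the number of possible $\zeta$ is bounded.

Let $\eta$ be the transpose of $(\lambda_{a+1},\lambda_{a+2},\dots)$. The shape $\lambda/\zeta$ has at most $aa'$ boxes in its first $a$ rows. So each $\zeta$ contributes $O(s_\zeta(1^a)s_\eta(1^{a'}))$, where $s_\zeta,s_\eta$ are Schur polynomials. The shape $\zeta=(\lambda_1,\dots,\lambda_a)$ contributes exactly this product. By Weyl's dimension formula the product is $O(k^{\binom a2+\binom{a'}2})$. It has this order when consecutive parts of $\zeta$, and of $\eta$, differ by $\Omega(k)$. ∎

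## 3. Morse theory on the complement of an arrangement

In Sections 3 and 4, $\nu(X)$ denotes either $b(X/G)$ or $\mu_\lambda(X)$, and similarly for pairs. Both are equivariant homotopy invariants, are additive on disjoint unions, and satisfy the Mayer–Vietoris inequalities.

We use equivariant Morse–Bott theory [Wa]: crossing a critical level attaches, equivariantly, the negative disc bundles of the critical manifolds. So for a proper invariant Morse–Bott function that is bounded below, $\nu$ of the manifold or of a regular sublevel set is at most the sum of the *contributions* $\nu(\text{disc bundle},\text{sphere bundle})$.

Morse theory was applied to symmetric sets in [BR17, BR20]. We use a logarithmic function of the kind studied in [CHKS], which avoids any loss in the exponent of $k$.

The *blocks* of $x\in\mathbb R^k$ are the maximal sets $B$ of indices on which $x$ is constant. The stabilizer of $x$ is $G_x=\prod_B\mathfrak S_B$, and
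$$\mathbb R^k=L_x\oplus\bigoplus_BN_B .$$
Here $L_x$ consists of the vectors constant on blocks, and $N_B$ of the vectors supported on $B$ with sum zero. The differential $Dp(x)$ vanishes on each $N_B$.

**Lemma 6.** Let $x$ be a nondegenerate critical point. Suppose that its negative space is, as a $G_x$-module, a trivial module plus the sum of the $N_B$ over certain blocks. Let $\beta$ list the sizes of these blocks, and $\alpha$ the sizes of the others.

Then the orbit of $x$ contributes $[M^{\alpha|\beta}:\mathbb S^\lambda]$ to $\mu_\lambda$. It contributes $1$ to $b(\cdot/G)$ if all $\beta_i=1$, and $0$ otherwise.

*Proof.* The rational homology of the attached pair is induced from the determinant of the negative space, and $\det N_B=\operatorname{sgn}$. The quotient of the negative space by $G_x$ is $\mathbb R^j\times[0,\infty)^{\sum(\beta_i-1)}$ for some $j$. Its compactly supported cohomology is one-dimensional if there is no half-line factor, and zero otherwise. ∎

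**Lemma 7.** Suppose that $y$ is a regular value of $p$, and that $(y_1,\dots,y_{d-1})$ is a regular value of $(p_1,\dots,p_{d-1})$. Then $V_y=p^{-1}(y)$ satisfies $b(V_y/G)\le1$ and $\mu_\lambda(V_y)\le3\Theta_d(\lambda)$.

*Proof.* By the theorem of Arnold, Givental and Kostov [Ar, Gi, Ko], $V_y\cap W$ is empty or contractible. This gives the first bound.

If $d=2$, then $V_y$ is empty or a sphere with homology $\mathbf 1\oplus\operatorname{sgn}$, and the second bound is clear. Let $d\ge3$, and consider $p_d$ on the compact manifold $M=\{p_j=y_j,\ j<d\}$.

By Lagrange multipliers, the coordinates of a critical point are roots of a polynomial $q$ of degree $d-1$ with positive leading coefficient. By regularity there are at least $d-1$ distinct coordinates. So there are exactly $d-1$ blocks, and their values $t_B$ are simple roots of $q$.

The tangent space is $\bigoplus N_B$, and the Hessian on $N_B$ is the scalar $q'(t_B)$. The signs of these scalars alternate along the roots, with $m$ positive and $m'$ negative.

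By Lemma 4 with $r=d-1$, a critical orbit is determined by its block sizes listed in increasing order of $t_B$. Lemma 6 now shows that $\mu_\lambda(M)$ and $\mu_\lambda(M\cap\{p_d\le y_d\})$ are at most $K_{m,m'}(\lambda)$. Using $-p_d$ gives $\mu_\lambda(M\cap\{p_d\ge y_d\})\le K_{m',m}(\lambda)$. The bound follows by Mayer–Vietoris. ∎

**Proposition 8.** Let $Q_1,\dots,Q_N\in\mathbb R[y_1,\dots,y_d]$ have weighted degree at most $D$, where $D\ge d$. Let $U$ be a bounded symmetric union of connected components of $\{x:\prod_jQ_j(p(x))\ne0\}$. Put
$$A_1=\binom{N+d}{d}\frac{D^d}{d!},\qquad A_2=\binom{N+d-1}{d-1}\sum_{\ell=0}^{d-1}\frac{(2D)^\ell}{\ell!}.$$
Then
$$b(U/G)\le A_1+A_2\binom{k+m-1}{m-1},\qquad \mu_\lambda(U)\le(3A_1+A_2)\,\Theta_d(\lambda).$$

*Proof.* For $c\in\mathbb R^d$ set
$$F(y)=\langle c,y\rangle-\sum_j\log|Q_j(y)|,\qquad f=F\circ p,\qquad q_y(t)=\sum_{j=1}^d j\,\partial_jF(y)\,t^{j-1}.$$
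On $U$ the function $f$ is proper and bounded below. With $y=p(x)$,
$$\partial_if(x)=q_y(x_i),\qquad \nabla^2f(x)=\operatorname{diag}\big(q_y'(x_i)\big)+Dp^{\mathsf T}\,\nabla^2F\,Dp.\tag{2}$$
For a composition $\gamma=(\gamma_1,\dots,\gamma_\ell)$ of $k$ and $t\in\mathbb R^\ell$, write $p^\gamma(t)=(\sum_i\gamma_it_i^j)_{j\le d}$.

**Step 1: choice of $c$.** Almost every $c$ has the following two properties.

1. Every critical point $y$ of $F$ is nondegenerate, has nonzero coordinates, and satisfies the hypotheses of Lemma 7.
2. Let $\ell\le d-1$, and let $t$ be a critical point of $F\circ p^\gamma$ with distinct entries. Then $t$ is nondegenerate, and each $t_i$ is a simple root of $q=q_{p^\gamma(t)}$.

The critical points of $F$ form the fibre over $c$ of the smooth map $\nabla\sum_j\log|Q_j|$. Property 1 follows from Sard's theorem and the fact that this map sends null sets to null sets.

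For property 2, note that $\partial_i(F\circ p^\gamma)=\gamma_iq(t_i)$. For fixed $t$, the map $c\mapsto q$ is an affine bijection onto the polynomials of degree less than $d$. Since $\ell+1\le d$, Hermite interpolation shows that
$$(t,c)\mapsto(q(t_1),\dots,q(t_\ell))\quad\text{and}\quad(t,c)\mapsto(q(t_1),\dots,q(t_\ell),q'(t_i))$$
are submersions. By parametric transversality, for almost every $c$ zero is a regular value of both as functions of $t$. The second then has no zeros, by dimension.

**Step 2: a Bézout bound.** Let $C,R_1,\dots,R_N$ be polynomials of degree at most $D$ in $\ell$ variables. Nondegenerate critical points of $C-\sum\log|R_j|$ give isolated complex solutions $(t,u)$ of
$$u_jR_j(t)=1\quad(j\le N),\qquad \partial_iC(t)=\sum_ju_j\,\partial_iR_j(t)\quad(i\le\ell).$$
These $N+\ell$ equations have bidegree at most $(D,1)$. Bézout's theorem on $\mathbb P^\ell\times\mathbb P^N$ bounds the number of isolated solutions by
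$$\binom{N+\ell}{\ell}D^\ell.\tag{3}$$

**Step 3: critical points of $f$ with $\nabla F(p(x))=0$.** Substitute $y_j=w_j^{\,j}$. By property 1, each critical point of $F$ gives $d!$ isolated complex solutions of the system of Step 2 in the variables $w$. So $F$ has at most $A_1$ critical points.

For each of them, $V_y\cap U$ is a union of components of $V_y$ and is a nondegenerate critical manifold of $f$. The map $Dp$ identifies its normal bundle with the product bundle with fibre $\mathbb R^d$. The group acts trivially on this fibre, and the Hessian is the constant form $\nabla^2F(y)$. Hence the negative bundle is equivariantly trivial, and the contribution is at most $\nu(V_y)$. Lemma 7 gives the terms involving $A_1$.

**Step 4: the other critical points.** Here $q=q_{p(x)}$ is nonzero, so $x$ has $\ell\le d-1$ blocks. By (2), the Hessian splits along $L_x\oplus\bigoplus N_B$ and equals $q'(t_B)$ on $N_B$. By property 2 it is nondegenerate.

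Say that $x$ has *type* $(a,a')$ if $q'(t_B)>0$ for $a$ blocks and $q'(t_B)<0$ for $a'$ blocks. Between two simple roots at which $q'$ has the same sign there is another root. Therefore
$$a,a'\le m,\qquad a+a'=\ell\le d-1 .$$
By Lemma 5, these inequalities imply $K_{a,a'}(\lambda)\le\Theta_d(\lambda)$.

Order the positive blocks arbitrarily, and then the negative blocks. Each critical orbit of type $(a,a')$ gives $a!\,a'!$ distinct triples $(\alpha,\beta,t)$, where $\alpha,\beta$ are the lists of block sizes and $t$ is a nondegenerate critical point of $F\circ p^{(\alpha,\beta)}$. Different orbits give different triples.

By (3) and Lemma 6, the orbits of this type contribute to $\mu_\lambda$ at most
$$\binom{N+\ell}{\ell}\frac{D^\ell}{a!\,a'!}\,K_{a,a'}(\lambda).$$
For $b(\cdot/G)$ only $\beta=(1,\dots,1)$ counts. There are then at most $\binom{k+m-1}{m-1}$ choices of $\alpha$, and this number replaces $K_{a,a'}(\lambda)$.

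Finally, sum over types using $\sum_{a+a'=\ell}1/(a!\,a'!)=2^\ell/\ell!$. This gives the terms involving $A_2$. ∎

Since $3\le2^d$ and $2D\geq d$, we have
$$3A_1+A_2\le\binom{N+d}{d}\sum_{\ell=0}^d\frac{(2D)^\ell}{\ell!}\le\binom{N+d}{d}\Big(\frac{2eD}{d}\Big)^d.\tag{4}$$

## 4. Proofs of Theorems 1 and 2

### Upper bounds for closed sets

We adapt the reduction in [BPR, Proposition 7.39]. Let $X$ be a compact symmetric semi-algebraic set and $P$ a symmetric polynomial. Cover $X$ by $\{|P|\le\delta\}$ and $\{|P|\ge\delta\}$. For small $\delta>0$, Mayer–Vietoris and (D2) give
$$\nu(X)\le\nu\big(X\cap P^{-1}(E_\delta)\big),\qquad E_\delta=(-\infty,-2\delta]\cup\{-\delta,0,\delta\}\cup[2\delta,\infty).$$

Apply (D1) to $S$, and then apply this inequality successively for $P_1,\dots,P_s\in\mathcal P$. We obtain $\nu(S)\le\nu(S\cap Z)$, where
$$Z=\{p_2\le R\}\cap\bigcap_jP_j^{-1}(E_{\delta_j}).$$
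The signs of the $P_j$ are locally constant on $Z$. So $S\cap Z$ is open and closed in $Z$, and $\nu(S)\le\nu(Z)$.

Now apply (D2) on the ball $\{p_2\le R+1\}$ to
$$\rho=\max\big(p_2-R,\ \max_j\operatorname{dist}(P_j,E_{\delta_j})\big).$$
This gives $\nu(Z)=\nu(U)$ for $U=\{\rho<\varepsilon\}$ and small $\varepsilon$. The $\varepsilon$-neighbourhood of $E_{\delta_j}$ has eight boundary points. So Proposition 8 applies to $U$ with $N=8s+1$ and $D=d$. Together with (4), this proves Theorem 1(a) and the bound for $S$ in Theorem 2.

### Upper bounds for varieties

Let $Q\circ p$ be the sum of the squares of finitely many equations defining $V$. Then $Q$ has weighted degree at most $2d$, but it still involves only $y_1,\dots,y_d$.

By (D1) and (D2), $\nu(V)=\nu(U)$ for $U=\{Q\circ p<\varepsilon,\ p_2<R+\varepsilon\}$. Proposition 8 and (4), with $N=2$ and $D=2d$, give Theorem 1(b) and the upper bound for $V$ in Theorem 2.

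### Proof of Theorem 1(c)

For $k\ge d$ the image of $p$ contains an open box. Take a grid in this box with $\lfloor s/d\rfloor$ values in each coordinate. Its preimage $S$ satisfies $b_0(S/G)\ge\lfloor s/d\rfloor^d$.

For the second term, put $n=d-m+1$ and $h(t)=\prod_{j=1}^m(t-j)$. Define a map with components of degree at most $d$ by
$$\Gamma(x)=\Big(\sum_l x_l^{\,i}\,h(x_l)\Big)_{0\le i<n}.$$
The polynomial $\sum_lh(x_l)^2$ is a linear combination of these components. So if $\Gamma(x)$ is small enough, every $x_l$ is within $1/3$ of $\{1,\dots,m\}$.

In $n$ variables the Jacobian of $\Gamma$ is not identically zero, because the polynomials $(t^ih)'$ are linearly independent. Hence an open box of arbitrarily small values is attained by points $(x_1,\dots,x_n)$ close to $(1,\dots,1)$. The other $k-n$ coordinates can be placed at arbitrary roots of $h$ without changing $\Gamma$.

Let $S$ be the preimage of a grid in this box with $\lfloor s/n\rfloor$ values in each coordinate. Both $\Gamma$ and the multiset of rounded coordinates are locally constant on $S/G$. Therefore
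$$b_0(S/G)\ge\lfloor s/n\rfloor^{n}\binom{k-n+m-1}{m-1}.$$
The larger of the two examples proves (c).

### The lower bound in Theorem 2

Choose $(a,a')\in\{(m,m'),(m',m)\}$ with $K_{a,a'}(\lambda)=\Theta_d(\lambda)$. Let $\varphi$ be the Chebyshev polynomial of degree $d$ or its negative, chosen to have $a$ local minima and $a'$ local maxima. They are nondegenerate, with values $-1$ and $+1$ respectively.

The function $f=\sum_i\varphi(x_i)$ is Morse, and $|\nabla f|\to\infty$ at infinity. So it satisfies the Palais–Smale condition, and Morse theory applies. Its critical orbits correspond to the pairs $(\alpha,\beta)$ recording how many coordinates lie at each minimum and at each maximum. The critical value is $2|\beta|-k$.

Put $X_j=\{f\le 2j-k+1\}$. By Lemma 6 and the exact sequence of a pair,
$$\sum_{|\beta|=j}[M^{\alpha|\beta}:\mathbb S^\lambda]=\mu_\lambda(X_j,X_{j-1})\le\mu_\lambda(X_j)+\mu_\lambda(X_{j-1}).$$
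By Lemma 5, some sublevel set $X=\{f\le c\}$ therefore satisfies
$$\mu_\lambda(X)\ge\frac{\Theta_d(\lambda)}{2(aa'+1)}\ge\frac{\Theta_d(\lambda)}{d^2}.$$

If $V=\{f=c\}$ is nonempty, Mayer–Vietoris in $\mathbb R^k$ gives $\tilde H_*(V)\cong\tilde H_*(X)\oplus\tilde H_*(\{f\ge c\})$. Hence $\mu_\lambda(V)\ge\mu_\lambda(X)$. If $V$ is empty, then $X$ is $\emptyset$ or $\mathbb R^k$, and is itself defined by one equation.

The two consequences in Theorem 2 follow from Lemma 5, since $\binom m2+\binom{m'}2=\lfloor(d-2)^2/4\rfloor$. This completes the proofs of Theorems 1 and 2. ∎

## 5. Reduction to dimension at most $3d$

Let $S=p^{-1}(A)$, where $A\subset\mathbb R^d$ is any semi-algebraic set. For $T\subset\{1,\dots,k-1\}$ put
$$W(T)=\{x\in W:g_i>0\text{ for all }i\in T\},\qquad H^i_T(S)=H^i\big(S\cap W,\ (S\cap W)\setminus W(T);\mathbb Q\big).$$

We use the decomposition of Davis [Da, §15.4] and Solomon [So], which was brought to this subject in [BR22]:
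$$H^i(S;\mathbb Q)\cong\bigoplus_TH^i_T(S)\otimes R_T.\tag{5}$$
Here $R_T$ is the ribbon representation of $G$. It contains $\mathbb S^\lambda$ with multiplicity $f^\lambda_T$, the number of standard tableaux of shape $\lambda$ with descent set $T$.

Formula (5) is usually stated for finite complexes. It holds here because $S\cap W$ is homeomorphic to a union of open simplices of a finite complex, compatibly with the walls. Such a union deformation retracts onto its *core*, the subcomplex of the barycentric subdivision spanned by the barycentres of its simplices. The retraction keeps each point in its open simplex, so it extends equivariantly.

A *run* of $T$ is a maximal interval of $\{1,\dots,k-1\}$ that is contained in $T$ or disjoint from $T$. We show that only sets $T$ with fewer than $d$ runs contribute to (5). We then compute each remaining term in $\mathbb R^{3d}$.

For a locally closed set $Z$, let $\mathbb Q_Z$ be the constant sheaf on $Z$ extended by zero. Suppose that $\pi:W\to\mathbb R^n$ is proper and that $S\cap W=\pi^{-1}(B)$. Proper base change [KS, Chapter II] gives
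$$H^*_T(S)=H^*\big(S\cap W;\mathbb Q_{W(T)}\big)=\mathbb H^*\big(B;\ R(\pi|_{W(T)})_!\,\mathbb Q\big).\tag{6}$$
The stalk of the last complex at $y$ has cohomology $H_c^*(\pi^{-1}(y)\cap W(T))$.

### 5.1 Sets with many runs

**Proposition 9.** If $T$ has at least $d$ runs, then $H_T^*(S)=0$.

*Proof.* Choose $J=\{i_1<\dots<i_d\}$ whose elements lie alternately inside and outside $T$. Apply (6) to $\pi=(p,(g_i)_{i\notin J})$. A half-open interval has $H_c^*=0$. So it suffices to show that each nonempty fibre of $\pi|_{W(T)}$ is a half-open interval.

Fix the gaps outside $J$, with those in $T$ positive. This defines a subset $C\cong\mathbb R\times[0,\infty)^d$ of $W$. The set $Z=C\setminus W(T)$ is closed, and consists of the points where some gap in $J\cap T$ vanishes.

Let $x\ne x'$ lie in one fibre of $p|_C$. The vector $x-x'$ is constant on each of the $d+1$ intervals of indices cut out by $J$. By Lemma 4 these constants strictly alternate in sign. So the differences $g_i(x)-g_i(x')$, for $i\in J$, also strictly alternate.

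Fix $j\in J\cap T$ and call $g_j$ the *height*. We have shown that $(p,g_j)$ is injective on $C$. Along a fibre of $p$, the gaps in $J\cap T$ strictly increase with the height, and those in $J\setminus T$ strictly decrease. In particular, a point of $Z$ is the lowest point of its fibre.

We claim that for every $x\in C$, the connected component of the fibre through $x$ meets $Z$.

First let $x$ be interior to $C$, and let $x^-$ be the lowest point of its component, which is compact. The gaps in $J\setminus T$ are positive at $x^-$. If $x^-\notin Z$, then $x^-$ is interior to $C$. On the interior, $(p,g_j)$ is an open embedding into $\mathbb R^{d+1}$, by invariance of domain. So the component continues below $x^-$, a contradiction.

For general $x$, take interior points converging to $x$. Their components are uniformly bounded continua meeting $Z$. A subsequence converges in the Hausdorff metric to a continuum that lies in the fibre of $x$, contains $x$, and meets $Z$. This proves the claim.

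A fibre contains at most one point of $Z$, so it is connected. It is therefore a compact interval or a point, and it meets $Z$ exactly in its lowest point. Removing that point leaves a half-open interval or nothing. ∎

### 5.2 Power sums on products of simplices

Divide $\{1,\dots,n\}$ into consecutive nonempty groups. Assign to the $j$-th group an interval $[c_j,c_j']$, where $c_j<c_j'\le c_{j+1}$. Let $\Delta$ be the set of nondecreasing $z\in\mathbb R^n$ whose $j$-th group of coordinates lies in $[c_j,c_j']$ for each $j$. It is a product of simplices, with interior $\Delta^\circ$.

Write each group between its two endpoints, and let $g_i^-$ and $g_i^+$ be the gaps immediately to the left and right of $z_i$. Define
$$\Lambda:\Delta^\circ\to\mathbb R^n,\qquad\Lambda_i=\log(g_i^-/g_i^+).$$
This is a homeomorphism, since the gaps of a group are determined by their sum and their consecutive ratios. It is the gradient of the bounded convex function $E=\sum g\log g$, where the sum runs over all gaps. Put
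$$\mathcal Q=\{(q(1),\dots,q(n)):\ q\in\mathbb R[t],\ \deg q<d\}.$$

The next lemma is a version of the Arnold–Givental–Kostov theorem with interval constraints. Its proof is modelled on Birch's theorem for toric moment maps.

**Lemma 10.** If $n\le d$, then $p$ is injective on $\Delta$. If $n>d$, then:

1. The map $(p,\Lambda\bmod\mathcal Q)$ is a bijection $\Delta^\circ\to p(\Delta^\circ)\times\mathbb R^n/\mathcal Q$.
2. Every nonempty fibre of $p|_\Delta$ that misses $\Delta^\circ$ is a single point.
3. Every nonempty fibre of $p|_\Delta$ is contractible.

*Proof.* The case $n\le d$ follows from Lemma 4. Let $n>d$, and call the sets $\Lambda^{-1}(v+\mathcal Q)\cong\mathbb R^d$ *leaves*. A *stretch* of a vector is a maximal interval of indices on which it has constant nonzero sign.

*Uniqueness on leaves.* Let $z,z'\in\Delta^\circ$ and $w=z'-z$. In a positive stretch of $w$, take the first index $i$ at which $w$ is largest. Then $g_i^-(z')>g_i^-(z)$ and $g_i^+(z')\le g_i^+(z)$, so $\Lambda_i(z')>\Lambda_i(z)$. Negative stretches are symmetric. Hence
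$$\operatorname{var}(z'-z)\le\operatorname{var}(\Lambda(z')-\Lambda(z)).$$
For two points of one leaf, the right side is less than $d$. The condition $\operatorname{var}<d$ is closed, so Lemma 4 gives:

> $(*)$ Suppose that $z_l\to z$ and $z_l'\to z'$, and that for each $l$ the points $z_l,z_l'$ lie in the closure of a common leaf. If $p(z)=p(z')$, then $z=z'$.

*Boundary points of leaves.* Let $\mathcal L$ be a leaf and $z\in\overline{\mathcal L}\setminus\mathcal L$. Then $z\in\partial\Delta$. We show that the fibre of $p|_\Delta$ through $z$ is $\{z\}$.

Take $z_l\to z$ in $\mathcal L$, and write $\Lambda(z_l)=v+q_l$ with $q_l\in\mathcal Q$. Then $|q_l|\to\infty$, and we may assume that $q_l/|q_l|\to q\in\mathcal Q\setminus\{0\}$. Convexity gives $\langle\Lambda(z_l),u-z_l\rangle\le E(u)-E(z_l)$ for $u\in\Delta$. Dividing by $|q_l|$ and passing to the limit,
$$\langle q,u-z\rangle\le0\quad\text{for all }u\in\Delta.$$

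Suppose that $z'\in\Delta\setminus\{z\}$ has $p(z')=p(z)$. For a stretch $I$ of $z'-z$, let $u$ equal $z'$ on $I$ and $z$ elsewhere. By maximality of $I$, the vector $u$ is nondecreasing, so $u\in\Delta$. Hence $I$ contains an index $i$ with $q(i)(z_i'-z_i)\le0$.

By Lemma 4 there are $d+1$ stretches of alternating signs. So $q$ weakly alternates in sign at $d+1$ points. Its $d$-th divided difference at these points is zero, and all terms of that difference have the same weak sign. Thus $q$ vanishes at all $d+1$ points, which contradicts $q\neq0$.

*Proof of 1 and 2.* Put $\Omega=p(\Delta^\circ)$. By $(*)$, the map $p$ is injective on $\overline{\mathcal L}$. So $p(\mathcal L)$ is open, by invariance of domain. By the previous step, $p(\mathcal L)=\Omega\cap p(\overline{\mathcal L})$, which is closed in $\Omega$.

Since $\Omega$ is connected, $p$ maps each leaf bijectively onto $\Omega$. This is assertion 1. By compactness, $p$ maps $\overline{\mathcal L}$ bijectively onto $p(\Delta)$. The previous step then gives assertion 2.

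*Proof of 3.* Fix $o\in\Delta^\circ$. For $z\in\Delta$ and $0<\tau\le1$, consider the leaf through $(1-\tau)z+\tau o$. Let $H(z,\tau)$ be the unique point of its closure with $p(H(z,\tau))=p(z)$. Put $H(z,0)=z$. The map $H$ preserves fibres, and $H(\cdot,1)$ is constant on each fibre. It remains to prove that $H$ is continuous.

Let $(z_l,\tau_l)\to(z,\tau)$. We may assume that $\tau_l>0$ and, by compactness, that $H(z_l,\tau_l)\to z'$. Let $\mathcal L_l$ be the corresponding leaves. By $(*)$, it suffices to show that $H(z,\tau)$ is a limit of points of $\mathcal L_l$.

If $\tau=0$, use the points $(1-\tau_l)z_l+\tau_lo$. If $\tau>0$, write $\mathcal L_l=\Lambda^{-1}(v_l+\mathcal Q)$ with $v_l\to v=\Lambda((1-\tau)z+\tau o)$. Every point of the leaf $\Lambda^{-1}(v+\mathcal Q)$ is then a limit of points of $\mathcal L_l$, and hence so is every point of its closure. ∎

### 5.3 Sets with few runs

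Let $T$ have $r\le d-1$ runs, namely $\{n_{j-1},\dots,n_j-1\}$ for $1=n_0<\dots<n_r=k$. Call $\xi=(x_{n_0},\dots,x_{n_r})$ the *pins* of $x\in W$. A coordinate $x_i$ with $n_{j-1}<i<n_j$ is *strict* if the $j$-th run lies in $T$, and *weak* otherwise.

Write $x=(\xi,u,z)$, where $u$ lists the weak coordinates and $z\in\mathbb R^n$ the strict ones. Define
$$\Phi(x)=(\xi,p(u),p(z))\in\mathbb R^{r+1+2d},\qquad Y=\Phi(W(T)),$$
$$B=\{(\xi,v,w):p(\xi)+v+w\in A\},\qquad\kappa=\max(n-d,0).$$
The map $\Phi$ is proper on $W$, and $S\cap W=\Phi^{-1}(B)$. The ambient dimension $r+1+2d$ is at most $3d$.

**Proposition 11.** For all $i$,
$$H^i_T(S)\cong H^{i-\kappa}\big(B\cap\overline Y,\ B\cap(\overline Y\setminus Y);\mathbb Q\big).$$

*Proof.* Let $\Xi$ be the set of nondecreasing $\xi$ such that $\xi_{j-1}<\xi_j$ whenever the $j$-th run lies in $T$. Then
$$W(T)=\{(\xi,u,z):\ \xi\in\Xi,\ u\in\Delta'_\xi,\ z\in\Delta^\circ_\xi\}.$$
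Here $\Delta_\xi$ is a polytope as in §5.2. So is $\Delta'_\xi$, after deleting the coordinates trapped between equal pins.

Let $\mathcal O=\{(\xi,p(z)):\xi\in\Xi,\ z\in\Delta_\xi^\circ\}$. We claim that $\mathcal O$ is locally closed, and that there is a homeomorphism over $\mathcal O$
$$\{(\xi,z):\xi\in\Xi,\ z\in\Delta_\xi^\circ\}\cong\mathcal O\times\mathbb R^\kappa.\tag{7}$$

If $n\le d$, this holds because $p$ is proper and injective on nondecreasing vectors, and so is a closed embedding.

If $n>d$, Lemma 10(1) shows that $(\xi,z)\mapsto(\xi,p(z),\Lambda_\xi(z)\bmod\mathcal Q)$ is a continuous bijection as in (7). In the coordinates $\xi_0$ and $\xi_j-\xi_{j-1}$, the set $\Xi$ is a product of a line with open and closed half-lines. Extend each closed half-line to a line, using the absolute value of that coordinate to define $\Delta_\xi$ and $\Lambda_\xi$. The extended map is a continuous injection from an open subset of $\mathbb R^{r+1+n}$ to $\mathbb R^{r+1+n}$, hence an open embedding. Restricting to $\Xi$ proves the claim.

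Now put $X=\{(\xi,w,u):(\xi,w)\in\mathcal O,\ u\in\Delta'_\xi\}$. By (7), the map $\Phi|_{W(T)}$ factors as
$$W(T)\cong X\times\mathbb R^\kappa\longrightarrow X\xrightarrow{\ \theta\ }Y,\qquad\theta(\xi,w,u)=(\xi,p(u),w).$$
The map $\theta$ is proper as a map to the locally closed set $\{(\xi,v,w):(\xi,w)\in\mathcal O\}$. So $Y$ is locally closed. By Lemma 10, the fibres of $\theta$ over $Y$ are contractible, so $R\theta_!\mathbb Q=\mathbb Q$ on $Y$. Therefore
$$R(\Phi|_{W(T)})_!\,\mathbb Q\cong\mathbb Q_Y[-\kappa].$$
Since $Y$ is open in $\overline Y$, the proposition follows from (6). ∎

## 6. Proof of Theorem 3

We first describe $Y$ using few variables.

**Lemma 12.** One can construct, with complexity $(kd)^{O(d)}$, a first-order formula for $Y$ that has $O(d)$ variables and $(kd)^{O(d)}$ polynomials of degree at most $d+1$.

*Proof.* We use the argument behind the degree principle [Ti]. Let $\Delta$ be $\Delta_\xi$ or $\Delta'_\xi$, and let $\ell\in\{d,d+1\}$. Minimize $p_{\ell+1}$ on a nonempty fibre of $(p_1,\dots,p_\ell)|_\Delta$.

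A minimizer has at most $\ell$ distinct coordinate values other than pins. Otherwise we could vary $\ell+1$ such values freely, each together with its repetitions. The Jacobian of $(p_1,\dots,p_{\ell+1})$ in these values is a nonzero multiple of a Vandermonde determinant, so $p_{\ell+1}$ could be decreased within the fibre.

Thus every point of $(p_1,\dots,p_\ell)(\Delta)$ is attained by a vector with at most $\ell+r+1\le2d+1$ distinct values. So this image is described, uniformly in $\xi$, by the formula
$$\exists\, t_1\le\dots\le t_{2d+1}\ \bigvee_\gamma\Big(t^\gamma\in\Delta\ \wedge\ \bigwedge_{j\le\ell}\ y_j=\sum_i\gamma_it_i^j\Big).$$
Here $\gamma$ runs over at most $(k+1)^{2d}$ vectors of nonnegative multiplicities, and $t^\gamma$ repeats $t_i$ exactly $\gamma_i$ times. The condition $t^\gamma\in\Delta$ consists of comparisons between the $t_i$ and the pins. With $\ell=d$, this describes $p(\Delta'_\xi)$.

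It remains to describe $p(\Delta_\xi^\circ)$. If $n\le d$, quantify over $z$ directly. If $n>d$, then $w\in p(\Delta^\circ_\xi)$ if and only if $p_{d+1}$ takes two different values on the fibre over $w$ in $\Delta_\xi$. One direction holds because $(p_1,\dots,p_{d+1})$ is a submersion on $\Delta_\xi^\circ$. The other is Lemma 10(2). This condition needs two copies of the formula above with $\ell=d+1$.

Finally, $Y=\{(\xi,v,w):\xi\in\Xi,\ v\in p(\Delta'_\xi),\ w\in p(\Delta^\circ_\xi)\}$. ∎

**The algorithm.**

1. Rewrite the input polynomials in the power sums, clearing denominators by positive integers. This gives a formula for a set $A$ with $S=p^{-1}(A)$, at cost $s(kd)^{O(d)}$.
2. List the sets $T$ with at most $d-1$ runs. There are at most $2k^{d-2}$ of them.
3. For each listed $T$, compute all $\dim H_T^i(S)$ using Proposition 11 and Lemma 12.
4. For each listed $T$, compute all nonzero $f^\lambda_T$.
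5. Output
$$\mu_{i,\lambda}(S)=\sum_Tf_T^\lambda\,\dim H^i_T(S),\qquad b_i(S)=\sum_\lambda\mu_{i,\lambda}(S)\dim\mathbb S^\lambda.$$

Correctness follows from (5) and Propositions 9 and 11.

**Cost of step 3.** The two sets in Proposition 11 have first-order descriptions with $O(d)$ variables and $s+(kd)^{O(d)}$ polynomials of degree $O(d)$. Map them into a bounded cube by applying $t\mapsto t/(1+|t|)$ to each coordinate. Eliminate quantifiers, and triangulate the closed cube compatibly with both sets.

For $N$ polynomials of degree $D$ in $n$ variables, each of these two operations has complexity and output size $(ND)^{2^{O(n)}}$ [BPR, Chapters 5 and 11]. Replace the two sets by their cores, and compute the relative cohomology by linear algebra. The total cost is $(skd)^{2^{O(d)}}$.

**Cost of steps 4 and 5.** In a standard tableau with descent set $T$, the entries belonging to one run form a horizontal or a vertical strip. Adding a strip increases the side of the Durfee square by at most one. So every intermediate shape is determined by its first $d$ rows and first $d$ columns, and there are at most $(k+1)^{2d}$ such shapes.

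Insert the entries $1,\dots,k$ in turn, recording the number of partial tableaux for each shape and each row of the last entry. This computes all $f_T^\lambda$ in $k^{O(d)}$ operations. The same recursion over these shapes, without the descent condition, computes $\dim\mathbb S^\lambda$.

The total complexity is $(skd)^{2^{O(d)}}$. ∎

## References

[Ar] V. I. Arnold, *Hyperbolic polynomials and Vandermonde mappings*, Funct. Anal. Appl. 20 (1986).

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[BR17] S. Basu, C. Riener, *Bounding the equivariant Betti numbers of symmetric semi-algebraic sets*, Adv. Math. 305 (2017); arXiv:1312.6582.

[BR18] S. Basu, C. Riener, *On the equivariant Betti numbers of symmetric definable sets: vanishing, bounds and algorithms*, Selecta Math. 24 (2018); arXiv:1610.04946.

[BR20] S. Basu, C. Riener, *On the isotypic decomposition of cohomology modules of symmetric semi-algebraic sets: polynomial bounds on multiplicities*, Int. Math. Res. Not. (2020); arXiv:1503.00138.

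[BR22] S. Basu, C. Riener, *Vandermonde varieties, mirrored spaces, and the cohomology of symmetric semi-algebraic sets*, Found. Comput. Math. 22 (2022); arXiv:1812.10994.

[BeR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[CHKS] F. Catanese, S. Hoşten, A. Khetan, B. Sturmfels, *The maximum likelihood degree*, Amer. J. Math. 128 (2006).

[Co] M. Coste, *An Introduction to O-minimal Geometry*, Pisa, 2000.

[Da] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[Gi] A. B. Givental, *Moments of random variables and the equivariant Morse lemma*, Russian Math. Surveys 42 (1987).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[Ko] V. P. Kostov, *On the geometric properties of Vandermonde's mapping and on the problem of moments*, Proc. Roy. Soc. Edinburgh Sect. A 112 (1989).

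[So] L. Solomon, *A decomposition of the group algebra of a finite Coxeter group*, J. Algebra 9 (1968).

[Ti] V. Timofte, *On the positivity of symmetric polynomial functions. Part I: General results*, J. Math. Anal. Appl. 284 (2003).

[Wa] A. G. Wasserman, *Equivariant differential topology*, Topology 8 (1969).
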